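\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\pM{{\partial M}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\xx{\mathbf x}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}

\title[Sharp completeness of boundary traces]{Sharp completeness of boundary traces of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact Riemannian manifold with smooth boundary, we sum the rank one operators formed from the boundary traces of the Dirichlet eigenfunctions of frequency at most $\lambda$. We show that the sum equals an explicit function of the boundary Laplacian, up to an error that is $O(1)$ in operator norm. There is no smoothing in $\lambda$, no cutoff away from glancing directions, and no assumption on the geometry. The error is never $o(1)$. A weighted version holds for Neumann eigenfunctions. As a consequence, we find the optimal order of the width of a spectral window whose traces are complete in a given band of boundary frequencies.
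\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary. Write $\Delta$ and $\Delta_\pM$ for the positive Laplacians of $M$ and $\pM$, and $d_n$ for the exterior normal derivative. Let $\{u_j\}$ be a real orthonormal basis of Dirichlet or Neumann eigenfunctions, $\Delta u_j=\lambda_j^2u_j$. The normalized boundary traces are
$$e_j=\lambda_j^{-1}d_nu_j|_\pM\quad\text{(Dirichlet)},\qquad e_j=u_j|_\pM\quad\text{(Neumann)}.$$

Our starting point is the completeness relation
\begin{equation}\label{BFSS}
\phi=\lim_{\lambda\to\infty}\frac\pi2\sum_j\rho(\lambda-\lambda_j)\langle\phi,e_j\rangle e_j,\qquad\phi\in C^\infty(\pM),
\end{equation}
found by B\"acker, F\"urstberger, Schubert and Steiner \cite{BFSS} and proved by Han, Hassell, Hezari and Zelditch \cite{HHHZ}. Here $\rho$ is a Schwartz function, and $\hat\rho$ equals $1$ near $0$ and has small support. By \cite[Theorem 3]{HHHZ}, the operator in \eqref{BFSS} is semiclassical pseudodifferential with symbol $(1-|\eta|^2)^{\pm1/2}$ over compact subsets of $\{|\eta|<1\}$. The sign is $+$ for Dirichlet and $-$ for Neumann. The support allowed for $\hat\rho$ shrinks as one approaches the glancing set $|\eta|=1$.

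We remove both the smoothing and the microlocal cutoff. With the same sign convention, define operators on $L^2(\pM)$ by
$$E(\lambda)\phi=\frac\pi2\sum_{\lambda_j\le\lambda}\langle\phi,e_j\rangle e_j,\qquad
F(\lambda)=\int_0^\lambda\big(1-s^{-2}\Delta_\pM\big)_+^{\pm1/2}\,ds,$$
and put $R(\lambda)=E(\lambda)-F(\lambda)$. Both $E(\lambda)$ and $F(\lambda)$ have norm of order $\lambda$.

\begin{theorem}[Sharp completeness of Dirichlet traces]\label{thm:D}
In the Dirichlet case there is a constant $C$, depending only on $M$, such that
$$\|R(\lambda)\|_{L^2(\pM)\to L^2(\pM)}\le C\qquad\text{for all }\lambda\ge0.$$
\end{theorem}

In the Neumann case $F(\lambda)=(\lambda^2-\Delta_\pM)_+^{1/2}$. Whispering gallery modes make a weight necessary, and we set
$$W_\lambda=\min\big(1,\ |1-\lambda^{-2}\Delta_\pM|^{1/2}+\lambda^{-1/3}\big).$$

\begin{theorem}[Sharp completeness of Neumann traces]\label{thm:N}
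In the Neumann case there is a constant $C$, depending only on $M$, such that
$$\|W_\lambda R(\lambda)W_\lambda\|_{L^2(\pM)\to L^2(\pM)}\le C\qquad\text{for all }\lambda\ge1.$$
In particular $\|R(\lambda)\|\le C\lambda^{2/3}$.
\end{theorem}

In the Dirichlet case $W_\lambda$ will denote the identity.

Subtracting two values of $R$ gives \eqref{BFSS} for sharp windows. For Dirichlet traces and all $\lambda,w>0$,
$$\Big\|\frac\pi{2w}\sum_{\lambda<\lambda_j\le\lambda+w}\langle\cdot,e_j\rangle e_j-\frac1w\int_\lambda^{\lambda+w}\big(1-s^{-2}\Delta_\pM\big)_+^{1/2}ds\Big\|\le\frac{2C}w.$$
So if $w=w(\lambda)\to\infty$, however slowly, the normalized sum converges strongly to the identity on $L^2(\pM)$. Integration by parts gives a corresponding bound for any integrable window of bounded variation.

It is suggested in \cite[\S1.2]{HHHZ} that the traces in a window of fixed width behave like a basis for the boundary functions of frequency at most $\lambda$. The next theorem makes this precise, and the width required for the full range of frequencies turns out to be $\lambda^{1/3}$. For $0\le\vartheta\le1$, let $\mathcal H_{\lambda,\vartheta}$ be the span of the eigenfunctions of $\Delta_\pM$ with eigenvalue at most $(1-\vartheta^2)\lambda^2$.

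\begin{theorem}[Completeness in a band of frequencies]\label{thm:frame}
For each $0<\gamma<1$ there is a constant $K$ with the following property, for either boundary condition. If $\lambda\ge1$ and $K\min(\vartheta^{-1},\lambda^{1/3})\le w\le\lambda$, and $F_w=F(\lambda+w)-F(\lambda)$, then
$$(1-\gamma)\langle F_w\phi,\phi\rangle\le\frac\pi2\sum_{\lambda<\lambda_j\le\lambda+w}|\langle\phi,e_j\rangle|^2\le(1+\gamma)\langle F_w\phi,\phi\rangle$$
for all $\phi\in\mathcal H_{\lambda,\vartheta}$. In particular, the orthogonal projections of these traces onto $\mathcal H_{\lambda,\vartheta}$ span that space.
\end{theorem}

For smooth windows the error tends to zero, uniformly down to the scale $\lambda^{-2/3}$ from the glancing set.

\begin{theorem}[Smooth windows near glancing]\label{thm:smooth}
There is $c_0>0$ with the following property, for either boundary condition. Let $\rho\in\mathcal S(\R)$ be real with $\supp\hat\rho\subset[-c_0,c_0]$, and let $2\le w\le\lambda^{1/3}/4$. Let $\Pi$ be the spectral projection onto $\{|1-\lambda^{-2}\Delta_\pM|\ge w^{-2}\}$. Then
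$$\Big\|W_\lambda\int\rho\Big(\frac{\lambda-s}w\Big)dR(s)\,W_\lambda\Pi\Big\|\le C_\rho\Big(\frac{w^3}\lambda\Big)^{1/6}.$$
\end{theorem}

\begin{remark}
For fixed $w$, Theorem~\ref{thm:smooth} gives back the symbols $(1-|\eta|^2)^{\pm1/2}$ of \cite{HHHZ} in the sense of operator norm, and the Dirichlet relation \eqref{BFSS} in $L^2$. The pointwise two-term expansion for a fixed smooth $\phi$ in \cite{HHHZ} is a different refinement, which we do not reprove.
\end{remark}

\begin{proposition}[Optimality]\label{prop:sharp}\hfill
\begin{enumerate}[(i)]
\item On every $M$, and for both boundary conditions,
$$\limsup_{\lambda\to\infty}\|W_\lambda R(\lambda)W_\lambda\|>0.$$
\item On the unit disc, the exponent $2/3$ in Theorem~\ref{thm:N} cannot be lowered. The order $\min(\vartheta^{-1},\lambda^{1/3})$ in Theorem~\ref{thm:frame} cannot be lowered either.
\end{enumerate}
\end{proposition}

\subsection{Application to Kuznecov sum formulae}
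The Kuznecov formula of \cite[Theorem 6]{HHHZ} concerns a fixed smooth $\phi$, and its remainder depends on $\phi$ in an unspecified way. Theorems~\ref{thm:D} and \ref{thm:N} allow $\phi$ to be rough and to vary arbitrarily with $\lambda$.

\begin{corollary}
For both boundary conditions, uniformly in $\lambda\ge1$ and $\phi\in L^2(\pM)$,
$$\frac\pi2\sum_{\lambda_j\le\lambda}|\langle\phi,e_j\rangle|^2=\langle F(\lambda)\phi,\phi\rangle+O\big(\|W_\lambda^{-1}\phi\|^2\big).$$
If $\phi\in H^{1/2}(\pM)$, the right side is $\lambda\|\phi\|^2+O(\|\phi\|_{H^{1/2}}^2)$.
\end{corollary}

The last assertion holds because $0\le\lambda-F(\lambda)\le\frac\pi2\Delta_\pM^{1/2}$ and $W_\lambda^{-1}\le C(1+\Delta_\pM)^{1/6}$.

\subsection{Related mathematical literature}
For Euclidean domains, Barnett and Hassell \cite{BH} proved that $\|E(\lambda+1)-E(\lambda)\|\le C$ in the Dirichlet case. Barnett, Hassell and Tacy \cite{BHT} proved a weighted Neumann analogue, related to trace estimates of Tataru \cite{T}. Our $W_\lambda$ is a variant of their weight. Galkowski \cite{G} studies further weighted bounds near glancing. These are bounds for single eigenfunctions or unit windows, whereas Theorems~\ref{thm:D} and \ref{thm:N} give asymptotics for the whole sum with an error of the size of one such window.

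The closest asymptotic result through glancing that we know is due to Vodev \cite[Theorem 1.1]{V}. He shows that the Dirichlet-to-Neumann map at complex frequency $\mu$ is within $\delta|\mu|$ of a square root of $\Delta_\pM-\mu^2$, provided $C_\delta\le|\Im\mu|\le(\Re\mu)^{1-\epsilon}$ and $\Re\mu$ is large. In our terms this is an $o(w)$ error for Lorentzian windows of growing width $w$. Theorem~\ref{thm:D} has error $O(1)$ for sharp windows of every width.

On closed manifolds, Wyman, Xi and Zelditch \cite{WXZ} obtained asymptotics for sums of squared Fourier coefficients of restricted eigenfunctions away from glancing. Zelditch \cite{Z} treated the glancing edge for totally geodesic submanifolds.

Our proof uses three older ideas. We recover a counting function from its Stieltjes transform along a contour that stops short of the real axis, as in Pleijel \cite{P}. We use different time scales in different regions, as in Seeley \cite{S}; here a ray leaving the boundary at angle $\theta$ is followed for a time comparable to $\theta$. Finally, each pair of dyadic angles leaves a Tauberian error of size $O(1)$, and the number of angles grows like $\log\lambda$. We sum these errors without loss by an argument modelled on the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}. The reason to expect this is that, along a billiard orbit with impact times $T_i$ and angles $\theta_i$, the classical analogue of $R$ is the matrix $\sqrt{\theta_i\theta_j}/(T_i-T_j)$. This analogy is not used in the proofs.

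\section{A parametrix down to the glancing scale}

Put $h=1/\lambda$. We may assume that $h$ is small. Implied constants depend only on $M$ and on fixed auxiliary functions. Round brackets denote the \emph{bilinear} $L^2$ pairing, on $\pM$ unless indicated otherwise. Green's formula reads
\begin{equation}\label{green}
(\Delta v,u)_M-(v,\Delta u)_M=(v,d_nu)-(d_nv,u).
\end{equation}

In Fermi coordinates $(r,y)\in[0,r_0]\times\pM$, write the volume form as $J^2\,dr\,dy$ with $J|_{r=0}=1$. Then
$$J\,h^2\Delta\,J^{-1}=-h^2\partial_r^2+A_r+h^2V,\qquad d_n(J^{-1}v)=(-\partial_rv+Hv)|_{r=0},$$
where $V=J^{-1}\partial_r^2J$ and $H=\partial_rJ|_{r=0}$. The operator $A_r$ is $h^2$ times the Laplacian of the level set of $r$, conjugated by $J$. It is nonnegative, elliptic and self-adjoint on $L^2(\pM)$. We write $A=A_0=h^2\Delta_\pM$. Fix a cutoff $\chi\in C_c^\infty([0,r_0))$ equal to $1$ on $[0,r_0/2]$.

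\subsection{Functions of the tangential operator}
For $0<\theta\le1$, write $f\in\mathcal S_\theta$ if $f$ is supported in a subinterval of $[-C,C]$ of length at most $C\theta^2$, and $|f^{(i)}|\le C_i\theta^{-2i}$ for all $i$, with uniform constants. Put
$$Q_r=(1+A_r)^{-1}(\partial_rA_r)(1+A_r)^{-1},\qquad \dot f(x)=(1+x)^2f'(x).$$

\begin{lemma}\label{lem:calc}
We have $\|Q_r\|\lesssim1$. For $f\in\mathcal S_\theta$ and $i=1,2$, in operator norm,
\begin{gather*}
\partial_r^if(A_r)=O(\theta^{-2i}),\qquad[Q_r,f(A_r)]=O(h\theta^{-2}),\\
\partial_rf(A_r)=Q_r\dot f(A_r)+O(h\theta^{-4}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $X=-(1+A_r)^{-1}$, so that $\partial_rX=Q_r$. By elliptic regularity, $X$ gains two semiclassical derivatives uniformly in $h$ and $r$. Hence $Q_r$ and $\partial_rQ_r$ are bounded. The commutator $[A_r,\partial_rA_r]$ is $h$ times a semiclassical differential operator of order three, so $[X,Q_r]=O(h)$. Duhamel's formula gives $\partial_re^{i\tau X}=O(|\tau|)$, $\partial_r^2e^{i\tau X}=O(\langle\tau\rangle^2)$, and
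$$[Q_r,e^{i\tau X}]=O(h|\tau|),\qquad\partial_re^{i\tau X}=i\tau Q_re^{i\tau X}+O(h\tau^2).$$
We may cut $f$ off to $x\ge-1/2$. Then $f(A_r)=\tilde f(X)$ with $\tilde f\in\mathcal S_\theta$, and $\tilde f'(X)=\dot f(A_r)$. The Fourier transform of $\tilde f$ has $N$-th absolute moment $O(\theta^{-2N})$, so Fourier inversion proves the lemma.
\end{proof}

\subsection{The parametrix}
Let $\Im z>0$, $|z|\le2$ and $h^{1/3}\le\theta\le1$. We use the notation
\begin{equation}\label{params}
\sigma=\dist(z,[0,\infty)),\qquad\eps=\frac h{\theta^3},\qquad\ell=\frac{h\theta}\sigma,\qquad\Omega=\frac{\theta^2}\ell=\frac{\sigma\theta}h,
\end{equation}
and, with the principal square root,
$$B=(A-z)^{1/2},\qquad S(z)=\tfrac14Q_0(1+A)^2(A-z)^{-1}.$$

\begin{proposition}\label{prop:param}
There is $c>0$ such that the following holds. Suppose that $\|\phi\|=1$ and that $\phi$ has spectral support, for $A$, in $\{x:\theta^2/8\le|x-z|\le11\theta^2\}$. Then there are $v,\tilde v\in H^2(M)$, both with boundary value $\phi$ and $L^2$ norm $O(\ell^{1/2})$, such that
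\begin{align}
\|(h^2\Delta-z)v\|&\lesssim h\theta^{-1}\ell^{1/2}\big(\eps^{1/2}+e^{-c\Omega}\big),\label{v1}\\
d_nv&=\big(h^{-1}B+S(z)+H\big)\phi+O_{L^2}(\eps/\theta),\label{v2}
\end{align}
and such that $h\,d_n\tilde v=B\phi$ and
\begin{equation}\label{v3}
\|(h^2\Delta-z)\tilde v\|\lesssim h\theta^{-1}\ell^{1/2}\big(\eps^{1/2}+e^{-c\Omega}+\sigma^{1/2}/\theta\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} The hypothesis implies $\sigma\le11\theta^2$. Fix three functions in $C_c^\infty((0,\infty);[0,1])$, the first equal to $1$ on $[1/64,121]$, and each of the others equal to $1$ near the support of the preceding one. Evaluate them at $|x-z|^2/\theta^4$ to obtain $\chi_1,\chi_2,\chi_3\in\mathcal S_\theta$. Set
$$b(x)=(x-z)^{1/2},\qquad\beta=\chi_3b+(1-\chi_3)\theta,\qquad a=\chi_2\,(b/\theta)^{-1/2}.$$
Then $a$ and $\beta/\theta-1$ lie in $\mathcal S_\theta$. For $x\ge0$ we have $\sigma\le|b^2+(\Im b)^2|\le2|b|\Re b$. Hence $\Re\beta\ge c_1\sigma/\theta=c_1h/\ell$ on $[0,\infty)$, for some $c_1>0$.

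In the rest of this proof, functions of $x$ are evaluated at $A_r$, and primes on operators and on vector-valued functions denote $r$-derivatives. Solve
$$h\xi'=-\beta\xi,\qquad\xi(0)=(B/\theta)^{1/2}\phi,$$
and put $v=J^{-1}\chi\,a\xi$. Then $v|_\pM=\phi$ and $\|\xi(r)\|\lesssim e^{-c_1r/\ell}$, so $\|v\|\lesssim\ell^{1/2}$. The function $a\xi$ is $C^2$ in $r$ and $A_ra\xi$ is bounded, so $v\in H^2(M)$.

\emph{Step 2: $\xi$ stays in its spectral band.} We claim that, for some $c>0$,
\begin{equation}\label{leak}
\|\one_{\{\chi_1=0\}}\xi(r)\|\lesssim\big(\eps^{1/2}+e^{-c\Omega}\big)e^{-cr/\ell}.
\end{equation}
Choose a smooth $\Psi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, with $d\Psi/dx=-\varphi^2$ for a smooth real $\varphi$. Choose a constant $K$ with $\|Q_r\dot\chi_1\|\le K\theta^{-2}$. For $r\le\theta^2/(2K)$ let
$$\Psi_r=\Psi(\chi_1+Kr\theta^{-2}),\qquad\varphi_r=\varphi(\chi_1+Kr\theta^{-2}).$$
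Both $\Psi_r-1$ and $\varphi_r$ lie in $\mathcal S_\theta$. By Lemma~\ref{lem:calc},
$$\frac d{dr}\big[\Psi_r(A_r)\big]=-\varphi_r\big(K\theta^{-2}+Q_r\dot\chi_1\big)\varphi_r+O(h\theta^{-4}),$$
and the first term has nonpositive real part.

The function $\tilde\xi=e^{c_1r/\ell}\xi$ is bounded and solves $h\tilde\xi'=-(\beta-c_1h/\ell)\tilde\xi$. Since $\Psi_r\ge0$ commutes with $\beta$, it follows that $\frac d{dr}\langle\Psi_r\tilde\xi,\tilde\xi\rangle\le Ch\theta^{-4}$. Now $\Psi_0\xi(0)=0$, and $\Psi_r=1$ where $\chi_1=0$. Thus
$$\|\one_{\{\chi_1=0\}}\tilde\xi(r)\|^2\lesssim h\theta^{-2}\le\eps\qquad\text{for }r\le\theta^2/(2K).$$
For larger $r$ we have $r/\ell\ge\Omega/(2K)$, and \eqref{leak} follows from the decay of $\xi$.

\emph{Step 3: the errors for $v$.} Since $a\beta^2=(A_r-z)a$,
$$(-h^2\partial_r^2+A_r-z)\,a\xi=h(2a'\beta+a\beta')\xi-h^2a''\xi.$$
Lemma~\ref{lem:calc} gives $h^2a''=O(h\eps/\theta)$ and
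$$2a'\beta+a\beta'=Q_r(2\dot a\beta+a\dot\beta)+O(h\theta^{-3}).$$
The function $2\dot a\beta+a\dot\beta=2\dot\chi_2(b/\theta)^{-1/2}b$ is $O(\theta^{-1})$ and is supported where $\chi_1=0$, so \eqref{leak} applies to it. The potential contributes $O(h^2e^{-c_1r/\ell})$, and $h^2\le h\eps/\theta$. Derivatives of $\chi$ contribute $O(h\theta e^{-c_1r/\ell})$ on $r\ge r_0/2$, where $r/\ell\gtrsim\Omega$. Taking $L^2$ norms in $r$, and decreasing $c$, proves \eqref{v1}.

At the boundary,
$$\psi:=h\,d_nv-B\phi=-ha'\xi(0)+hH\phi.$$
On the spectral support of $\phi$ we have $-\dot a/a=(1+x)^2/(4(x-z))$. Lemma~\ref{lem:calc} therefore gives \eqref{v2}.

\emph{Step 4: construction of $\tilde v$.} We have $\|\psi\|\lesssim h\theta^{-2}$. Since $(x-z)a\in\theta^2\mathcal S_\theta$,
$$(A_r-z)a'=\big((A_r-z)a\big)'-A_r'a=O(1).$$
Also $\|AH\phi\|\lesssim1$. Hence $\|(A-z)\psi\|\lesssim h$, and elliptic regularity gives $\|(A_r-z)\psi\|\lesssim h(1+r\theta^{-2})$. Let
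$$v_1=J^{-1}\chi\,(r/h)e^{-r\theta/h}\psi.$$
Then $v_1|_\pM=0$ and $h\,d_nv_1=-\psi$. The bounds on $\psi$ give
$$\|v_1\|\lesssim\eps(h/\theta)^{1/2},\qquad\|(h^2\Delta-z)v_1\|\lesssim(h/\theta)^{3/2}.$$
As $h/\theta=\ell\sigma/\theta^2\lesssim\ell$, the function $\tilde v=v+v_1$ has the required properties.
\end{proof}

\section{Stieltjes transforms of the boundary spectral measures}

\subsection{Dyadic decomposition}
Let
$$\theta_k=2^{-k},\qquad\delta_k=h/\theta_k,\qquad\eps_k=h/\theta_k^3,$$
and let $L$ be the largest integer with $\eps_L\le1$. Then $\eps_L>1/8$ and $\eps_k\le8^{k-L}$. Let $P_k$ be the spectral projection of $A$ onto $\{\theta_k^2<|x-1|\le4\theta_k^2\}$ for $0\le k<L$, and onto $\{|x-1|\le4\theta_L^2\}$ for $k=L$. The remaining projection is $P_\infty=\one_{(5,\infty)}(A)$.

Fix a real $\phi$ with $P_\infty\phi=0$, and put $\phi_k=P_k\phi$. Let $\Phi_k=\phi_k$ in the Dirichlet case and $\Phi_k=\theta_k\phi_k$ in the Neumann case. We write $O_{km}(X)$ for a quantity bounded by $CX\|\phi_k\|\|\phi_m\|$.

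Let $t_j=h^2\lambda_j^2$. Define real measures on $[0,\infty)$ by
$$\nu_{km}=\sum_j(\Phi_k,e_j)(\Phi_m,e_j)\,\delta_{t=t_j},\qquad
\nu^0_{km}([0,h^2s^2])=\frac2\pi(F(s)\Phi_k,\Phi_m),$$
and put $\mu_{km}=\nu_{km}-\nu^0_{km}$. These are symmetric in $k,m$, and $\nu^0_{km}=0$ for $k\ne m$. We study
$$D_{km}(z)=\int\frac{d\mu_{km}(t)}{t-z}.$$

Let $U_m(z)$ solve $(h^2\Delta-z)U_m=0$, with $U_m|_\pM=\Phi_m$ in the Dirichlet case and $h\,d_nU_m=\Phi_m$ in the Neumann case. By \eqref{green},
\begin{equation}\label{coef}
(U_m,u_j)_M=-\frac{ht_j^{1/2}(\Phi_m,e_j)}{t_j-z},\qquad\text{respectively}\qquad(U_m,u_j)_M=\frac{h(\Phi_m,e_j)}{t_j-z}.
\end{equation}
Let $\Lambda$ be the Dirichlet-to-Neumann map for harmonic functions. We use the standard fact that $\Lambda$ is a self-adjoint first order pseudodifferential operator with principal symbol $|\eta|$ \cite{LU}. Thus
$$T=\Lambda-\Delta_\pM^{1/2}-H$$
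is real, symmetric and bounded on $L^2(\pM)$.

In the Dirichlet case, apply \eqref{green} to $U_k(0)$ and $U_m(z)$, and use \eqref{coef} and Parseval's identity. In the Neumann case, take the trace of the expansion of $U_m$, which converges in $H^1(M)$. This gives the first formula in each line below:
\begin{align}
\int\frac{d\nu_{km}}{t-z}&=\frac{(\Lambda\Phi_k,\Phi_m)-(\Phi_k,d_nU_m)}z,&
\int\frac{d\nu^0_{km}}{t-z}&=\frac{((A^{1/2}-B)\Phi_k,\Phi_m)}{hz},\label{SD}\\
\int\frac{d\nu_{km}}{t-z}&=\frac{(\Phi_k,U_m)}h,&
\int\frac{d\nu^0_{km}}{t-z}&=\frac{(B^{-1}\Phi_k,\Phi_m)}h.\label{SN}
\end{align}
Here \eqref{SD} is the Dirichlet case and \eqref{SN} the Neumann case. The second formulae follow by integrating the model densities at a point $x$ of the spectrum of $A$, which are $(t-x)_+^{1/2}/(\pi ht)$ and $(t-x)_+^{-1/2}/(\pi h)$. All the integrals converge absolutely.

\subsection{Comparison of the transforms}
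Put
$$Z_k=\big\{z:\ \Im z>0,\ |z|\le2,\ \sigma\ge\delta_k,\ |z-1|\le\theta_k^2/2+3\sigma\big\},\qquad\kappa=1+\frac{|z-1|}\sigma.$$
For $z\in Z_k$ we take $\theta=\max(\theta_k,\sqrt{\sigma/2})$ in \eqref{params}. Then $\Omega\ge1$ and $|z|\ge1/8$.

On the spectral support of $\phi_k$ we have $\theta^2/8\le|x-z|\le11\theta^2$, so Proposition~\ref{prop:param} applies. The upper bound is immediate. For the lower bound, use $|x-z|\ge\sigma$ together with $|x-z|\ge\theta_k^2/2-3\sigma$ if $k<L$, and with $\sigma\ge\delta_L>\theta_L^2/8$ if $k=L$.

\begin{proposition}\label{prop:D}
Let $k\le m\le L$ and $z\in Z_k$. Then
\begin{equation}\label{Dkm}
D_{km}(z)=I_{km}(z)+O_{km}\big(\kappa\sigma^{-1}(\eps^{1/2}+e^{-c\Omega})\big),
\end{equation}
where
$$I_{km}(z)=\begin{cases}z^{-1}\big((T-S(z))\phi_k,\phi_m\big)&\text{(Dirichlet)},\\[2pt]
O_{km}\big(2^{(k-m)/2}\kappa\,\theta_k\theta^{-2}\sigma^{-1/2}\big)&\text{(Neumann)}.\end{cases}$$
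In both cases $I_{km}(z)=O_{km}(\kappa\theta_k^{-1}\sigma^{-1/2})$.
\end{proposition}

\begin{proof}
Let $v_k$ be the function $v$ of Proposition~\ref{prop:param} with boundary value $\Phi_k$ in the Dirichlet case. In the Neumann case let it be the function $\tilde v$ with boundary value $B^{-1}\Phi_k$; this boundary value has norm $\lesssim(\theta_k/\theta)\|\phi_k\|$. Put $f_k=(h^2\Delta-z)v_k$.

The function $v_k-U_k$ satisfies the homogeneous boundary condition. Hence
$$\|U_k\|\le\|v_k\|+\sigma^{-1}\|f_k\|,$$
and we note that $h/(\theta\sigma)=\Omega^{-1}\le1$. Apply this with $m$ in place of $k$, at the point $z'=1+i\sigma'\in Z_m$, where $\sigma'=\max(\delta_m,\min(\sigma,1))$. We obtain
$$\|U_m(z')\|\lesssim(h\vartheta/\sigma')^{1/2}\|\phi_m\|,$$
with $\vartheta=\theta_m+\sqrt{\sigma'}$ in the Dirichlet case and $\vartheta=\theta_m$ in the Neumann case.

By \eqref{coef}, $\|U_m(z)\|\lesssim\kappa(1+\sigma'/\sigma)\|U_m(z')\|$. If $\sigma<\delta_m$, then $\sigma'=\delta_m\le\theta_m^2$, and this bound is $O(\kappa h/\sigma)\|\phi_m\|$, where $h/\sigma=(\ell/\Omega)^{1/2}$. If $\sigma\ge\delta_m$, then $\sigma'$ is comparable to $\sigma$. Altogether,
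\begin{equation}\label{Um}
\|U_m(z)\|\lesssim\kappa\ell^{1/2}\|\phi_m\|\times\begin{cases}1&\text{(Dirichlet)},\\2^{(k-m)/2}+\Omega^{-1/2}&\text{(Neumann)}.\end{cases}
\end{equation}

Now apply \eqref{green} to $v_k$ and $U_m$. In the Dirichlet case it gives
$$(\Phi_k,d_nU_m)=(d_nv_k,\Phi_m)+h^{-2}(f_k,U_m)_M.$$
Insert this in \eqref{SD} and use \eqref{v1}, \eqref{v2} and \eqref{Um}. Since $\ell/(h\theta)=\sigma^{-1}$ and $\eps/\theta\lesssim\eps^{1/2}/\sigma$, we get \eqref{Dkm}.

In the Neumann case, \eqref{green} and \eqref{SN} give $D_{km}=-h^{-2}(f_k,U_m)_M$. By \eqref{v3} and \eqref{Um},
$$D_{km}=O_{km}\Big(\frac\kappa\sigma\,\frac{\theta_k}\theta\big(\eps^{1/2}+e^{-c\Omega}+\sigma^{1/2}/\theta\big)\big(2^{(k-m)/2}+\Omega^{-1/2}\big)\Big).$$
This proves \eqref{Dkm}, because $\sigma^{1/2}\theta^{-1}\Omega^{-1/2}=\eps^{1/2}$.

The last assertion follows from $\|S(z)P_k\|\lesssim\theta^{-2}$ and the definition of $\theta$.
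\end{proof}

At $z=1+i\delta_k$, Proposition~\ref{prop:D} gives $D_{km}(z)=O_{km}(\delta_k^{-1})$. At the same point, \eqref{SD} and \eqref{SN} show that $\Im\int(t-z)^{-1}d\nu^0_{kk}\lesssim\delta_k^{-1}\|\phi_k\|^2$. Taking imaginary parts, we find
\begin{equation}\label{window}
\int\Big\langle\frac{t-1}{\delta_k}\Big\rangle^{-2}d(\nu_{kk}+\nu^0_{kk})(t)\lesssim\|\phi_k\|^2.
\end{equation}

\subsection{Band-limited test functions}
For a function $q$ we write $q_p(z)=q((z-1)/\delta_p)$. Set
$$c_0=\frac c2,\qquad\Omega_p=1+\frac1{2c}\log\frac1{\eps_p},\qquad\sigma_p=\Omega_p\delta_p.$$
Then $e^{-c\Omega_p}\le\eps_p^{1/2}$, $e^{c_0\Omega_p}\lesssim\eps_p^{-1/4}$, and $\sigma_p\lesssim(h\theta_p)^{1/2}\le\eps_p^{1/2}$.

\begin{lemma}\label{lem:line}
Let $k\le m\le L$ and $k\le p\le L$. For $z=1+\delta_ps+i\sigma_p$ with $s\in\R$,
\begin{equation}\label{line}
D_{km}(z)=O_{km}\big(2^{k-p}\eps_p^{1/2}\delta_p^{-1}\langle s\rangle^4\big).
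\end{equation}
Consequently, if $g\in\mathcal S(\R)$ is real and $\supp\hat g\subset[-c_0,c_0]$, then
\begin{equation}\label{bandlim}
\int g_p\,d\mu_{km}=O_{km}\big(2^{k-p}\eps_p^{1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\delta_p|s|\le\theta_k^2/2$, then $z\in Z_k$ and $\kappa\le2+|s|$. Moreover $\eps\le8^{k-p}\eps_p$, $\Omega\ge2^{p-k}\Omega_p$ and $\theta_k^{-1}\sigma_p^{-1/2}\le2^{k-p}\eps_p^{1/2}\delta_p^{-1}$. So \eqref{line} follows from Proposition~\ref{prop:D}.

Otherwise $|s|>4^{p-k}/(2\eps_p)$. Let $z_0=1+i\delta_k$; then $|z-z_0|\lesssim\delta_p|s|$. By \eqref{window}, the inequality $\delta_k\le\delta_m$ and Cauchy--Schwarz,
$$\int|t-z_0|^{-2}d|\mu_{km}|=O_{km}(\delta_k^{-2}).$$
Hence
$$|D_{km}(z)|\le|D_{km}(z_0)|+\int\frac{|z-z_0|\,d|\mu_{km}|}{|t-z||t-z_0|}
=O_{km}\Big(\delta_k^{-1}\Big(1+\frac{|z-z_0|}{\delta_k}\Big)^2\Big).$$
This is $O_{km}(8^{p-k}\delta_p^{-1}s^2)$, which implies \eqref{line} by the lower bound on $|s|$.

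The function $g$ is entire, and $|g(s+i\Omega_p)|\lesssim e^{c_0\Omega_p}\langle s\rangle^{-10}$ by the Paley--Wiener estimate. Cauchy's formula gives
$$\int g_p\,d\mu_{km}=\frac1\pi\Im\int_{\Im z=\sigma_p}g_p(z)D_{km}(z)\,dz,$$
with the line oriented to the right. Now \eqref{bandlim} follows from \eqref{line}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:D} and \ref{thm:N}}

The main task is to prove
\begin{equation}\label{goal}
\sum_{k,m\le L}\mu_{km}([0,1])=O(\|\phi\|^2).
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{schur}
\sum_{k\le m\le L}\big(\eps_k^{1/4}+2^{(k-m)/2}\big)\|\phi_k\|\|\phi_m\|\lesssim\|\phi\|^2.
\end{equation}

Fix a real even $g\in\mathcal S(\R)$ with $\supp\hat g\subset[-c_0,c_0]$, $\int g=1$ and $g(0)\ne0$. Let $G(s)=\int_s^\infty g$, which extends to an entire function, and let $\tau(s)=G(s)-\one_{\{\Re s\le0\}}$. In the $(k,m)$ term of \eqref{goal} we write
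$$\one_{\{t\le1\}}=G_{k\wedge m}(t)-\tau_{k\wedge m}(t),\qquad k\wedge m=\min(k,m).$$

\subsection{The smoothed sum}
\begin{lemma}\label{lem:smoothed}
We have $\sum_{k,m}\int G_{k\wedge m}\,d\mu_{km}=O(\|\phi\|^2)$.
\end{lemma}

\begin{proof}
Let $k\le m$. Let $\Gamma_k$ be the polygonal path through $-1$, $-1+i$, $1+i$ and $1+i\sigma_k$, in that order. Apply Cauchy's formula to $G_k$ on the lines $\Im z=\pm\sigma_k$. On the half-lines $\Re z\le1$ write $G_k=\tau_k+1$, and deform the contour for the constant term. The result is
$$\int G_k\,d\mu_{km}=\frac1\pi\Im\int_{\Im z=\sigma_k}\tau_kD_{km}\,dz+\frac1\pi\Im\int_{\Gamma_k}D_{km}\,dz.$$
Integrating the Paley--Wiener bound for $g$ along horizontal half-lines gives $|\tau(s+i\Omega_k)|\lesssim\eps_k^{-1/4}\langle s\rangle^{-9}$. By \eqref{line}, the first term is $O_{km}(\eps_k^{1/4})$.

Apart from its initial point, $\Gamma_k$ lies in $Z_k$, and $\kappa\le4$ on it. On the first two segments, the error in \eqref{Dkm} is $O_{km}(h^{1/2})$. On the last segment its integral is controlled by
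$$\int_{\sigma_k}^1\Big(\frac{h^{1/2}}{\max(\theta_k,\sqrt{\sigma/2})^{3/2}}+e^{-c\sigma/\delta_k}\Big)\frac{d\sigma}\sigma\lesssim\eps_k^{1/2}\log\frac2{\eps_k}\lesssim\eps_k^{1/4}.$$
All these errors are summable by \eqref{schur}. It remains to integrate $I_{km}$.

In the Neumann case $\int_{\Gamma_k}\theta_k\theta^{-2}\sigma^{-1/2}|dz|\lesssim1$. The contribution is $O_{km}(2^{(k-m)/2})$, and \eqref{schur} applies.

In the Dirichlet case,
$$\frac1\pi\Im\int_{\Gamma_k}I_{km}\,dz=\big(-1+O(\sigma_k)\big)(T\phi_k,\phi_m)-(Q_0\gamma_k(A)\phi_k,\phi_m),$$
where
$$\gamma_k(x)=\frac{(1+x)^2}{4\pi}\Im\int_{\Gamma_k}\frac{dz}{z(x-z)}.$$
Summed over all pairs, the terms with $T$ give $-(T\phi,\phi)+O(\|\phi\|^2)$.

The functions $\gamma_k$ are uniformly bounded on $[0,5]$. This is clear for $x\le1/2$. For $x\ge1/2$, use partial fractions and note that the imaginary part of each resulting integral is an angle of size at most $\pi$. So the terms with $Q_0$ are $O_{km}(1)$, which suffices for $m\le k+1$.

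For $m\ge k+2$, choose $f\in\mathcal S_{\theta_k}$ equal to $1$ on the $k$-th band and to $0$ on $\{|x-1|\le\theta_k^2/4\}$. By Lemma~\ref{lem:calc},
$$P_mQ_0P_k=P_m[Q_0,f(A)]P_k=O(h\theta_k^{-2})=O(\eps_k).$$
These terms are summable by \eqref{schur}.
\end{proof}

\subsection{The Tauberian remainder}
\begin{lemma}\label{lem:taub}
We have $\sum_{k,m}\int\tau_{k\wedge m}\,d\mu_{km}=O(\|\phi\|^2)$.
\end{lemma}

\begin{proof}
The measures $\nu^0_{km}$ contribute only for $k=m$, and by \eqref{window} their total contribution is $O(\|\phi\|^2)$. For $\nu_{km}$, \eqref{window} and Cauchy--Schwarz give
\begin{equation}\label{CS}
\int f\,d\nu_{km}=O_{km}\Big(\sup_{s\in\R}|f(1+s)|\,\langle s/\delta_k\rangle\langle s/\delta_m\rangle\Big).
\end{equation}
For a real, Lipschitz, rapidly decreasing function $q$ on $\R$, define a sequence
$$\xx_q(j)=\sum_{k\le L}q_k(t_j)\,(\Phi_k,e_j).$$
We claim that
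\begin{equation}\label{xq}
\|\xx_q\|_{\ell^2}\le C_q\|\phi\|.
\end{equation}

Suppose first that $q(0)=0$. Then $|q(s)|\langle s\rangle\lesssim\min(|s|,|s|^{-1})$, so \eqref{CS} gives $\int q_kq_m\,d\nu_{km}=O_{km}(2^{-|k-m|})$. Summing proves \eqref{xq} in this case.

Suppose next that $q(0)=1$. For $k\le m$ we have $|q_m(t)-1|\lesssim|t-1|/\delta_m$. Hence the supremum in \eqref{CS} is $O(2^{k-m})$ for $f=q_k(q_m-1)$. It follows that, for any function $\varsigma$ with $|\varsigma|\le1$,
\begin{equation}\label{factor}
\sum_{k,m}\int\varsigma\,q_{k\wedge m}\,d\nu_{km}=\sum_j\varsigma(t_j)\,\xx_q(j)^2+O(\|\phi\|^2).
\end{equation}
Take $\varsigma=1$ and $q=g/g(0)$. By \eqref{bandlim} with $p=k\wedge m$, and by \eqref{schur}, the left side equals $\sum_k\int q_k\,d\nu^0_{kk}+O(\|\phi\|^2)$. This is $O(\|\phi\|^2)$ by \eqref{window}. So \eqref{xq} holds for $q=g$. Every $q$ is a multiple of $g$ plus a function vanishing at $0$, so \eqref{xq} holds in general.

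Finally, let $q(s)=2G(|s|)$. This function is Lipschitz and rapidly decreasing, and $q(0)=1$. Since $G(s)+G(-s)=1$, we have $\tau_k=\frac12\varsigma q_k$ on $\R$, where $\varsigma(t)=1$ for $t>1$ and $\varsigma(t)=-1$ for $t\le1$. The function $\varsigma$ does not depend on $k$. The lemma now follows from \eqref{factor} and \eqref{xq}.
\end{proof}

Lemmas~\ref{lem:smoothed} and \ref{lem:taub} prove \eqref{goal}.

\subsection{High boundary frequencies}
\begin{lemma}\label{lem:high}
For $\lambda\ge1$ and both boundary conditions,
$$\|E(\lambda)\|\lesssim\lambda,\qquad\|P_\infty E(3\lambda/2)P_\infty\|\lesssim\lambda^{-1}.$$
\end{lemma}

\begin{proof}
Apply the trace inequality $\|u\|_{L^2(\pM)}^2\lesssim\|u\|_{L^2(M)}\|u\|_{H^1(M)}$ to the gradient of $\sum_{\lambda_j\le\lambda}c_j\lambda_j^{-1}u_j$ in the Dirichlet case, and to $\sum_{\lambda_j\le\lambda}c_ju_j$ in the Neumann case. It gives $\|\sum c_je_j\|^2\lesssim\lambda\sum|c_j|^2$, which is equivalent to the first bound.

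For the second, let $\psi=P_\infty\psi$ be a finite combination of eigenfunctions of $\Delta_\pM$, with $\|\psi\|=1$. On the range of $P_\infty$, the operator $B_\zeta=(\Delta_\pM-\zeta)^{1/2}$ is holomorphic near $\{|\zeta|\le4\lambda^2\}$. There its real part and its modulus are both comparable to $\Delta_\pM^{1/2}$. Put $\xi=e^{-rB_\zeta}\psi$ in the Dirichlet case and $\xi=B_\zeta^{-1}e^{-rB_\zeta}\psi$ in the Neumann case. Let $f(\zeta)=(\Delta-\zeta)J^{-1}\chi\xi$. Then
$$Jf(\zeta)=\chi\big(h^{-2}(A_r-A)+V\big)\xi-2\chi'\xi'-\chi''\xi.$$
Here $h^{-2}(A_r-A)$ is $r$ times a smooth second order tangential operator, and $r\ge r_0/2$ on $\supp\chi'$. By the spectral theorem,
\begin{align*}
\|f(\zeta)\|^2_{H^{-1}(M)}&\lesssim\int_0^\infty\big(r^2\|\xi\|_{H^1}^2+\|\xi\|^2\big)dr\lesssim\lambda^{-1}&&\text{(Dirichlet)},\\
\|f(\zeta)\|^2_{L^2(M)}&\lesssim\int_0^\infty\big(r^2\|\xi\|_{H^2}^2+\|\xi\|^2\big)dr\lesssim\lambda^{-1}&&\text{(Neumann)}.
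\end{align*}
For $\lambda_j\le3\lambda/2$, formula \eqref{green} shows that $(\psi,e_j)$ is the value at $\zeta=\lambda_j^2$ of
$$(f(\zeta),\lambda_j^{-1}u_j)_M,\qquad\text{respectively}\qquad-(f(\zeta),u_j)_M-(HB_\zeta^{-1}\psi,e_j).$$
For each fixed $\zeta$, these sequences, indexed by $\lambda_j\le3\lambda/2$, have $\ell^2$ norm $O(\lambda^{-1/2})$. This follows from Bessel's inequality in $H_0^1(M)$ or $L^2(M)$, and from the first bound of the lemma. Cauchy's formula on $|\zeta|=4\lambda^2$ and Minkowski's inequality then give $\sum_{\lambda_j\le3\lambda/2}|(\psi,e_j)|^2\lesssim\lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:D} and \ref{thm:N}]
Bounded values of $\lambda$ are trivial. The operator $R(\lambda)$ is real and symmetric, so it is enough to estimate quadratic forms on real functions. In the Neumann case $W_\lambda$ commutes with $P_k$ and is comparable to $\theta_k$ on its range. Therefore \eqref{goal} gives
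$$\|(1-P_\infty)W_\lambda R(\lambda)W_\lambda(1-P_\infty)\|\lesssim1$$
in both cases. Since $F(\lambda)P_\infty=0$, Lemma~\ref{lem:high} gives
$$\|R(\lambda)P_\infty\|\le\|E(\lambda)\|^{1/2}\|P_\infty E(\lambda)P_\infty\|^{1/2}\lesssim1.$$
This bounds the remaining blocks. The last assertion of Theorem~\ref{thm:N} follows from $W_\lambda\ge\lambda^{-1/3}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:frame} and \ref{thm:smooth} and Proposition~\ref{prop:sharp}}

\subsection{Proof of Theorem~\ref{thm:frame}}
Consider an eigenvalue $(1-\alpha^2)\lambda^2$ of $\Delta_\pM$ with $\alpha\ge\vartheta$. Put $\bar\alpha=\alpha+\lambda^{-1/3}$ and $w_0=K/\bar\alpha$, where $K\ge1$. Then $w_0\le w$. For $\lambda\le s\le2\lambda$, the quantity $1-(1-\alpha^2)\lambda^2/s^2$ is comparable to $\alpha^2+(s-\lambda)/\lambda$. Integrating over $[\lambda,\lambda+w_0]$, we find on this eigenspace
\begin{align*}
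F_w&\gtrsim w_0\big(\alpha+\sqrt{w_0/\lambda}\big)\gtrsim K&&\text{(Dirichlet)},\\
F_w&\gtrsim w_0\big(\alpha+\sqrt{w_0/\lambda}\big)^{-1}\gtrsim K^{1/2}\bar\alpha^{-2}&&\text{(Neumann)}.
\end{align*}
In the Neumann case $W_\lambda$ and $W_{\lambda+w}$ are both $\gtrsim\bar\alpha$ there. So in both cases $W_\lambda^{-2}+W_{\lambda+w}^{-2}\lesssim K^{-1/2}F_w$ on $\mathcal H_{\lambda,\vartheta}$. Theorems~\ref{thm:D} and \ref{thm:N} give
$$|\langle(R(\lambda+w)-R(\lambda))\phi,\phi\rangle|\lesssim K^{-1/2}\langle F_w\phi,\phi\rangle,$$
and it suffices to take $K$ large. As $F_w$ is positive definite on $\mathcal H_{\lambda,\vartheta}$, no nonzero element of that space is orthogonal to all the traces in the window.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}
Write $\mathcal E=\int\rho((\lambda-s)/w)\,dR(s)$. Choose $p$ with $\theta_p<w^{-1}\le2\theta_p$. Then $p<L$, $\eps_p\le8w^3/\lambda$, and $\Pi\le P_\infty+\sum_{k\le p}P_k$.

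We first treat $P_\infty$. The part of the integral with $s>3\lambda/2$ is $O(\lambda^{-\infty})$, and $F(s)P_\infty=0$ for the remaining $s$. Applying Theorems~\ref{thm:D} and \ref{thm:N} to consecutive windows of length $w$ gives
$$\Big\|\int|\rho((\lambda-s)/w)|\,dE(s)\Big\|\lesssim\lambda^{2/3}.$$
By Cauchy--Schwarz and Lemma~\ref{lem:high}, $\|\mathcal EP_\infty\|\lesssim\lambda^{1/3}\lambda^{-1/2}=\lambda^{-1/6}$. The same bound holds for its adjoint $P_\infty\mathcal E$.

Next let $g(s)=\rho(-s/(2w\theta_p))$. Since $1\le2w\theta_p<2$, these functions form a bounded set in $\mathcal S(\R)$, and $\supp\hat g\subset[-c_0,c_0]$. We have $g_p(h^2s^2)=\rho((\lambda^2-s^2)/(2\lambda w))$. For $s\ge0$, the difference $q(s)=\rho((\lambda-s)/w)-g_p(h^2s^2)$ satisfies
$$|q(s)|+w|q'(s)|\lesssim\frac w\lambda\Big\langle\frac{\lambda-s}w\Big\rangle^{-10}.$$
Since $\|R(s)\|\lesssim\langle s\rangle^{2/3}$, integration by parts gives $\|\int q\,dR\|\lesssim(w^3/\lambda)^{1/3}$.

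We may thus replace $\mathcal E$ by $\mathcal E'=\int g_p(h^2s^2)\,dR(s)$ in the remaining blocks. By \eqref{bandlim} and symmetry,
$$\|P_mW_\lambda\mathcal E'W_\lambda P_k\|\lesssim2^{k\wedge m-p}\eps_p^{1/4}\qquad(k\le p,\ m\le L).$$
The sum of these bounds is $O(\eps_p^{1/4}(L-p+1))=O(\eps_p^{1/6})$.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
(i) By Weyl's law on $M$ and on $\pM$, there are at most $C\lambda^n$ eigenvalues with $\lambda_j\le2\lambda$, while $\dim\mathcal H_{\lambda,1/2}\ge c'\lambda^{n-1}$ for some $c'>0$. Fix $0<w<c'/(4C)$. For large $\lambda$, some interval $(s,s+w]\subset(\lambda,2\lambda]$ contains fewer than $\dim\mathcal H_{\lambda,1/2}$ of the $\lambda_j$. Hence there is a unit vector $\phi\in\mathcal H_{\lambda,1/2}$ orthogonal to all the corresponding traces. For this vector,
$$\langle(R(s)-R(s+w))\phi,\phi\rangle=\langle(F(s+w)-F(s))\phi,\phi\rangle\ge w/2.$$
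The operators $W_s^{-1}$ and $W_{s+w}^{-1}$ are bounded by $2$ on $\mathcal H_{\lambda,1/2}$. This proves (i).

(ii) On the disc, the traces with angular frequency $m\ge1$ occur at the positive zeros of the Bessel function $J_m$ (Dirichlet) or of $J_m'$ (Neumann). In both cases the first zero is $m+(c''+o(1))m^{1/3}$ with $c''>0$ \cite[9.5.14, 9.5.16]{AS}.

A Neumann trace of angular frequency $m$ has $\|e_j\|^2=2(1-m^2/\lambda_j^2)^{-1}$; see \cite[\S1.1]{BHT}. At the first zero this is comparable to $\lambda_j^{2/3}$. Since $F$ is continuous in norm, $R$ has jumps of this size.

Now take $\lambda=m$ and $\vartheta=0$. The function $\cos my\in\mathcal H_{\lambda,0}$ is orthogonal to every trace in $(\lambda,\lambda+c''\lambda^{1/3}/2]$ when $m$ is large. So the order $\lambda^{1/3}$ is needed for both boundary conditions.

Finally, let $\lambda$ be any positive zero of $J_m$, and let $\vartheta^2=1-m^2/\lambda^2\gtrsim\lambda^{-2/3}$. The function $\sqrt sJ_m(s)$ solves $f''+(1-(m^2-\frac14)s^{-2})f=0$. The coefficient is $O(\vartheta^2)$ on $[\lambda,\lambda+\vartheta^{-1}]$. By Sturm's comparison theorem, the next zero is at distance $\gtrsim\vartheta^{-1}$ from $\lambda$. Thus $\cos my\in\mathcal H_{\lambda,\vartheta}$ is orthogonal to all the Dirichlet traces in a window of that order.\qed

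\end{document}
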